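\documentclass[10pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ball}[2]{\mathbb{B}(#1,#2)}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Alt}[1]{\Lambda^{#1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\contract}{\mathbin{\lrcorner}}
\newcommand{\extDomain}{{\mathsf{E}\Omega}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\Aglob}{\mathcal{A}}
\newcommand{\Acom}{\mathcal{A}_{\dif}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
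\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divergence}{\operatorname{div}}

\begin{document}

\title[Commuting universal extension operators]
{A short construction of commuting universal extension operators on bounded Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    We give a short proof of Licht's theorem that differential forms on a bounded Lipschitz domain can be extended to a larger domain by one operator that commutes with the exterior derivative and is continuous on smooth forms, on tempered distributions, and on the Sobolev--Slobodeckij, Besov, and Triebel--Lizorkin scales.
    The operator is $\Ext - \Pot(\dif\Ext - \Ext\dif)$, where $\Ext$ is a scalar universal extension and $\Pot$ is an explicit average of line integrals along an inward-pointing vector field.
    The proof needs no regular decomposition and no information about the cohomology of the domain.
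    We also write out the operators for the gradient, the curl, and the divergence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A differential form can be extended beyond its domain one coefficient at a time.
This preserves the smoothness of the coefficients, but it ignores the exterior derivative: the extension of a closed form is in general not closed.
For the de~Rham complex one wants an extension that commutes with the exterior derivative, and the same operator should serve for all the usual function spaces.

Licht~\cite[Theorem~1.1]{licht2026} has recently shown that such an operator exists on every bounded Lipschitz domain.
His proof combines a regular decomposition of the de~Rham complex with a sheaf-theoretic study of a boundary collar.
The purpose of this manuscript is to derive the theorem from one explicit formula.
We prove it in the following form.

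\begin{theorem}\label{theorem:main}
    Let $\Omega \subseteq \bbR^{n}$ be a bounded Lipschitz domain.
    For every sufficiently small $\delta > 0$, the set $\extDomain := \Omega + \Ball{0}{\delta}$ is a bounded Lipschitz domain with $\Omega \Subset \extDomain$, and there are continuous linear operators
    \begin{align*}
        \Acom^{k} : \calS'(\Omega,\Alt{k}) \to \calS'(\extDomain,\Alt{k}), \qquad k \in \bbZ,
    \end{align*}
    that satisfy
    \begin{align*}
        (\Acom^{k} u)|_{\Omega} = u,
        \qquad
        \dif^{k} \Acom^{k} u = \Acom^{k+1} \dif^{k} u,
        \qquad
        u \in \calS'(\Omega,\Alt{k}).
    \end{align*}
    They restrict to continuous operators
    \begin{align*}
        &\Acom^{k} : C^{\infty}(\overline\Omega,\Alt{k}) \to C^{\infty}(\overline{\extDomain},\Alt{k}),
        \\
        &\Acom^{k} : W^{s,p}(\Omega,\Alt{k}) \to W^{s,p}(\extDomain,\Alt{k}),
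        && s \in \bbR, \quad 1 < p < \infty,
        \\
        &\Acom^{k} : B^{s}_{p,q}(\Omega,\Alt{k}) \to B^{s}_{p,q}(\extDomain,\Alt{k}),
        && s \in \bbR, \quad 0 < p \leq \infty, \quad 0 < q \leq \infty,
        \\
        &\Acom^{k} : F^{s}_{p,q}(\Omega,\Alt{k}) \to F^{s}_{p,q}(\extDomain,\Alt{k}),
        && s \in \bbR, \quad 0 < p < \infty, \quad 0 < q \leq \infty.
    \end{align*}
\end{theorem}

The theorem is stated in~\cite{licht2026} for $1 < p,q < \infty$; the remaining exponents require no additional argument here.
Our construction has two components, a scalar extension operator and a homotopy operator.
We first discuss the background of each.

\subsection{Universal extensions}

Stein~\cite{stein} found an extension operator for Lipschitz domains that is bounded on all Sobolev spaces of non-negative integer order.
Rychkov~\cite{rychkov} found one that is bounded on all Besov and Triebel--Lizorkin spaces.
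Hiptmair, Li, and Zou~\cite{hlz} adapted Stein's operator to differential forms.
Their extension controls the exterior derivative, but commutativity is lost when the local pieces are glued with a partition of unity.
Reflection across the boundary gives commuting extensions on Lebesgue spaces~\cite{licht2019}, but does not preserve higher smoothness.
Nilsson and Pitassi~\cite{nilsson} construct commuting extensions for the $L^{2}$ de~Rham complex, on the orthogonal complement of the harmonic forms.
Divergence-free fields have been extended by Kato, Mitrea, Ponce, and Taylor~\cite{kmpt} and by Gmeineder and Schiffer~\cite{gmeineder}.

\subsection{Averaged homotopy operators}

Averaging the classical homotopy formula over a family of deformations goes back to de~Rham's regularization of currents~\cite[\S 15]{derham}.
On star-shaped domains, it leads to the averaged Poincar\'e operators~\cite{iwaniec}.
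Costabel and McIntosh~\cite{costabel} proved that these are pseudodifferential operators of order $-1$, and glued them to obtain regular decompositions on Lipschitz domains.
Homotopy operators that preserve supports have been constructed by Costabel, McIntosh, and Taggart~\cite{cmt} above a Lipschitz graph, and by N\"utzi~\cite{nuetzi} on smooth manifolds with boundary.

The deformations that we use are those of Ern and Guermond~\cite{ern}.
They shrink the domain along a transversal vector field, whose existence they take from Hofmann, Mitrea, and Taylor~\cite{hmt}, and they average the resulting pullbacks to obtain commuting mollifiers.

\subsection{Construction and application}

Let $\Ext$ be Rychkov's operator, applied to each coefficient.
The commutator $\dif\Ext - \Ext\dif$ loses one derivative, and its values are forms that vanish on $\Omega$.
We construct an operator $\Pot$ that gains one derivative and that satisfies, for every form $w$ vanishing on $\Omega$,
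\begin{align}\label{math:intro-homotopy}
    \Pot w = 0 \ \text{ on } \Omega,
    \qquad
    w = \dif \Pot w + \Pot \dif w \ \text{ on } \extDomain.
\end{align}
One line of algebra then shows that $\Ext - \Pot( \dif\Ext - \Ext\dif )$ has the required properties.

To obtain $\Pot$, we integrate $w$ along the segment from $x$ to $x + V(x) + y$ and average over all small vectors $y$.
Here, $V$ is a smooth vector field that points into the domain.
A segment that starts in $\Omega$ stays in $\Omega$, which gives the first identity in~\eqref{math:intro-homotopy}.
A segment that starts in $\extDomain$ ends in $\Omega$, which gives the second.
The average over $y$ produces the gain of one derivative.
A partition of unity enters only in the definition of $V$, where it does not interfere with the exterior derivative.

As applications, we extend closed smooth forms, we show that the extension is an isomorphism on cohomology, and we obtain an extension to $\bbR^{n}$ that preserves the regularity of the exterior derivative.

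\subsection{Context}

We rely on two substantial theorems, both about scalar functions: Rychkov's theorem, and the boundedness of pseudodifferential operators on Besov and Triebel--Lizorkin spaces.
The proof in~\cite{licht2026} uses both as well.
In addition, it glues local Poincar\'e operators by an iteration, shows that the remainder is smoothing, and splits off a finite-dimensional space of cohomology representatives.
It then extends those representatives with the help of a bi-Lipschitz collar and a comparison of sheaf cohomology with singular cohomology.
None of these further steps is needed here, and we use no result of~\cite{licht2026}.

The idea of repairing an extension by a term that vanishes on $\Omega$ is not new.
It is used for divergence-free fields in~\cite{gmeineder}, and for closed smooth forms in~\cite[Section~6.3]{licht2026}, where the correction comes from the exactness of a complex on the collar.
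The identities~\eqref{math:intro-homotopy} are an explicit version of that exactness.
The commutator of an extension operator with $\overline\partial$ is a familiar tool in several complex variables~\cite{gong,shiyao}.
Our contribution is the observation that the homotopy belonging to the mollifier of Ern and Guermond is a single pseudodifferential operator of order $-1$, and that applying it to the commutator corrects all forms of all degrees at once.

\subsection{Organization of the manuscript}

Sections~\ref{section:spaces}, \ref{section:scalar-extension}, and~\ref{section:forms} fix notation and state the facts that we need about function spaces, Lipschitz domains, and differential forms.
Section~\ref{section:homotopy} constructs the operator $\Pot$.
Section~\ref{section:extension} proves Theorem~\ref{theorem:main} and gives the applications.
Section~\ref{section:vector-calculus} translates the formulas to three-dimensional vector calculus.

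\subsection*{Notation}

The open ball with center $a$ and radius $r$ is $\Ball{a}{r}$.
Points of $\bbR^{n}$ are written $x = (x',x_{n})$.
The Fourier transform is $\widehat{w}(\xi) = \int e^{-2\pi i x\cdot\xi} w(x) \,\dif x$.
Throughout, $\Omega$ is a bounded Lipschitz domain.

\section{Function spaces on domains}\label{section:spaces}

\subsection{Restriction spaces}

The space $\calS'(\bbR^{n})$ of tempered distributions carries the strong dual topology, and $C^{\infty}(\bbR^{n})$ carries the topology of locally uniform convergence of all derivatives.
We write $X^{s}$, $s \in \bbR$, for any one of the Besov or Triebel--Lizorkin scales
\begin{align*}
    B^{s}_{p,q}, \quad 0 < p,q \leq \infty,
    \qquad \text{or} \qquad
    F^{s}_{p,q}, \quad 0 < p < \infty, \quad 0 < q \leq \infty,
\end{align*}
with $p$ and $q$ fixed; see~\cite[Chapter~2]{runst}.
In particular, $H^{s} := F^{s}_{2,2}$ is the usual $L^{2}$ Sobolev scale.

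For an open set $G \subseteq \bbR^{n}$, the spaces $\calS'(G)$, $C^{\infty}(\overline G)$, and $X^{s}(G)$ consist of the restrictions to $G$ of the members of $\calS'(\bbR^{n})$, $C^{\infty}(\bbR^{n})$, and $X^{s}(\bbR^{n})$, respectively.
Each has the quotient topology, so restriction from $\bbR^{n}$ to $G$ is continuous.
Partial derivatives are bounded from $X^{s}(G)$ to $X^{s-1}(G)$.

The Sobolev--Slobodeckij spaces are special cases.
If $G$ is a bounded Lipschitz domain and $1 < p < \infty$, then, with equivalent norms,
\begin{align}\label{math:sobolev}
    W^{s,p}(G) = F^{s}_{p,2}(G) \quad \text{for } s \in \bbZ,
    \qquad
    W^{s,p}(G) = B^{s}_{p,p}(G) \quad \text{for } s \notin \bbZ.
\end{align}
Here, $W^{s,p}(G)$ is defined intrinsically for $s \geq 0$ and by restriction for $s < 0$; see~\cite[Section~2.1.2]{runst} and~\cite[Theorem~1.4.3.1]{grisvard}.

The next lemma reduces continuity on distributions and on smooth functions to Sobolev estimates.

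\begin{lemma}\label{lemma:soft}
    Let $T : \calS'(\Omega) \to \calS'(\bbR^{n})$ be a linear map that is bounded from $H^{s}(\Omega)$ to $H^{s}(\bbR^{n})$ for every $s \in \bbR$.
    Then $T$ is continuous from $\calS'(\Omega)$ to $\calS'(\bbR^{n})$ and from $C^{\infty}(\overline\Omega)$ to $C^{\infty}(\bbR^{n})$.
\end{lemma}
\begin{proof}
    Choose $\chi \in C^{\infty}_{c}(\bbR^{n})$ with $\chi = 1$ on $\Omega$.
    By the definition of the quotient topologies, it suffices to show that the map $w \mapsto T( w|_{\Omega} ) = T( (\chi w)|_{\Omega} )$ is continuous on $C^{\infty}(\bbR^{n})$ and on $\calS'(\bbR^{n})$.
    Multiplication by $\chi$ is continuous from $C^{\infty}(\bbR^{n})$ to every $H^{m}(\bbR^{n})$, so the first claim follows from the Sobolev embedding.
    A bounded subset of $\calS'(\bbR^{n})$ is equicontinuous, so multiplication by $\chi$ sends it to a bounded subset of some $H^{-m}(\bbR^{n})$.
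    Hence our map sends bounded subsets of $\calS'(\bbR^{n})$ to bounded subsets.
    This implies continuity because $\calS'(\bbR^{n})$, the strong dual of a reflexive Fr\'echet space, is bornological~\cite[IV.6.6]{schaefer}.
\end{proof}

\subsection{Pseudodifferential operators}

A function $a \in C^{\infty}(\bbR^{n} \times \bbR^{n})$ belongs to the symbol class $S^{\mu}_{1,0}$ if
\begin{align*}
    | \partial_{x}^{\alpha} \partial_{\xi}^{\beta} a(x,\xi) | \leq C_{\alpha,\beta} (1+|\xi|)^{\mu-|\beta|},
    \qquad x, \xi \in \bbR^{n},
\end{align*}
for all multi-indices $\alpha$ and $\beta$.
It acts on Schwartz functions by $a(x,D) w(x) := \int e^{2\pi i x\cdot\xi} a(x,\xi) \widehat{w}(\xi) \,\dif\xi$.

\begin{theorem}\label{theorem:pseudodifferential}
    If $a \in S^{\mu}_{1,0}$, then $a(x,D)$ extends to a continuous operator on $\calS'(\bbR^{n})$.
    The extension is bounded from $X^{s+\mu}(\bbR^{n})$ to $X^{s}(\bbR^{n})$ for every scale $X$ and every $s \in \bbR$.
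\end{theorem}

For the first statement, see~\cite[Theorems~18.1.6 and~18.1.7]{hoermander}.
For the second, see~\cite{paivarinta,triebel,marschall}.
We apply the theorem to matrix-valued symbols entry by entry.

\section{Universal extension operators on Lipschitz domains}\label{section:scalar-extension}

A bounded connected open set is a \emph{Lipschitz domain} if, near each boundary point and in suitable orthonormal coordinates, it coincides with the region below the graph of a Lipschitz function.
Near an interior point, the same description holds with a large constant function.
By compactness and the Lebesgue number lemma, there are therefore $r, L > 0$ and finitely many balls $\Ball{a_{i}}{r}$ that cover $\overline\Omega$, such that
\begin{align}\label{math:charts}
    \Omega \cap \Ball{a_{i}}{2r} = \{ x \in \Ball{a_{i}}{2r} \mid x_{n} < \gamma_{i}(x') \}.
\end{align}
Here, the orthonormal coordinates depend on $i$, and $\gamma_{i} : \bbR^{n-1} \to \bbR$ has Lipschitz constant at most $L$.

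We use Rychkov's theorem~\cite[Theorem~4.1]{rychkov} in its form for bounded domains; see also~\cite{shiyao}.

\begin{theorem}\label{theorem:rychkov}
    There is a linear map $\Ext : \calS'(\Omega) \to \calS'(\bbR^{n})$ with $(\Ext u)|_{\Omega} = u$ for all $u \in \calS'(\Omega)$ that is bounded from $X^{s}(\Omega)$ to $X^{s}(\bbR^{n})$ for every scale $X$ and every $s \in \bbR$.
\end{theorem}

\section{Differential forms}\label{section:forms}

Let $\Alt{k}$ be the space of alternating $k$-linear forms on $\bbR^{n}$, which is zero unless $0 \leq k \leq n$.
For $\omega \in \Alt{k}$, we write $z \contract \omega$ for the contraction with a vector $z$, and $M^{\ast}\omega$ for the pullback along a matrix $M$.
Spaces of differential forms, such as $X^{s}(G,\Alt{k})$, are defined coefficientwise, and $\Ext^{k}$ denotes the coefficientwise action of $\Ext$ on $k$-forms.
The exterior derivative $\dif^{k}$ acts on distributional $k$-forms, commutes with restriction, and satisfies $\dif^{k+1}\dif^{k} = 0$.

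We recall the classical homotopy formula~\cite[Lemma~17.9 and Proposition~17.10]{lee}.
Let $(t,x) \mapsto \Phi_{t}(x)$ be any smooth map from $[0,1] \times \bbR^{n}$ to $\bbR^{n}$.
Then every smooth $k$-form $w$ on $\bbR^{n}$ satisfies
\begin{align}\label{math:cartan}
    \Phi_{1}^{\ast} w - \Phi_{0}^{\ast} w = \dif^{k-1} h^{k} w + h^{k+1} \dif^{k} w,
    \qquad
    h^{k} w(x) := \int_{0}^{1} (D\Phi_{t}(x))^{\ast} \big( \partial_{t}\Phi_{t}(x) \contract w(\Phi_{t}(x)) \big) \,\dif t.
\end{align}
As usual, $h^{k} = 0$ unless $1 \leq k \leq n$.

\section{A universal homotopy operator}\label{section:homotopy}

\subsection{Deformation into the domain}

We begin with a family of maps that push a neighborhood of $\overline\Omega$ into $\Omega$.
These maps appear in~\cite[Section~2.1]{ern}; we give a direct proof of the properties that we need.

\begin{lemma}\label{lemma:deformation}
    There exist $V \in C^{\infty}_{c}(\bbR^{n},\bbR^{n})$ and $\rho > 0$ such that the following holds for every sufficiently small $\delta > 0$.
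    The set $\extDomain = \Omega + \Ball{0}{\delta}$ is a bounded Lipschitz domain with $\Omega \Subset \extDomain$, and the maps
    \begin{align*}
        \Phi_{t,y}(x) := x + t ( V(x) + y ), \qquad 0 \leq t \leq 1, \quad |y| \leq \rho,
    \end{align*}
    satisfy
    \begin{align}\label{math:inclusions}
        \Phi_{t,y}(\Omega) \subseteq \Omega,
        \qquad
        \Phi_{t,y}(\extDomain) \subseteq \extDomain,
        \qquad
        \Phi_{1,y}(\extDomain) \subseteq \Omega.
    \end{align}
\end{lemma}
\begin{proof}
    In the coordinates of the $i$-th ball in~\eqref{math:charts}, consider the cone $\Gamma_{i} := \{ z \mid z_{n} \leq -L|z'| \}$.
    The Lipschitz bound on $\gamma_{i}$ shows that
    \begin{align}\label{math:cone}
        x \in \Omega, \quad z \in \Gamma_{i}, \quad x, \, x+z \in \Ball{a_{i}}{2r}
        \qquad \implies \qquad
        x + z \in \Omega.
    \end{align}
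    Choose vectors $v_{i}$ and $\rho > 0$ such that $v_{i} + y \in \Gamma_{i} \cap \Ball{0}{r}$ for all $i$ and all $|y| \leq 2\rho$.
    Choose non-negative $\chi_{i} \in C^{\infty}_{c}(\Ball{a_{i}}{r})$ that sum to $1$ on $\overline\Omega$, and put $V := \sum_{i} \chi_{i} v_{i}$.

    We prove the first inclusion for all $|y| \leq 2\rho$.
    If $x \in \Omega$, then
    \begin{align*}
        \Phi_{t,y}(x) = x + \sum_{i} t \chi_{i}(x) ( v_{i} + y ).
    \end{align*}
    The $i$-th summand lies in $\Gamma_{i}$, and the lengths of the summands add up to less than $r$.
    We add the summands to $x$ one at a time.
    If the $i$-th summand is not zero, then $x \in \Ball{a_{i}}{r}$, and so all intermediate points lie in $\Ball{a_{i}}{2r}$.
    By~\eqref{math:cone}, no step leaves $\Omega$.

    Now assume that $\delta \leq r/2$ and $(1+\Lip V)\delta \leq \rho$.
    Let $x \in \Omega$, $|e| < \delta$, and $|y| \leq \rho$, and set $\widetilde{y} := y + V(x+e) - V(x)$.
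    Both $\widetilde{y}$ and $\widetilde{y}+e$ have length at most $2\rho$.
    The other two inclusions thus follow from the first:
    \begin{align*}
        \Phi_{t,y}(x+e) = \Phi_{t,\widetilde{y}}(x) + e \in \extDomain,
        \qquad
        \Phi_{1,y}(x+e) = \Phi_{1,\widetilde{y}+e}(x) \in \Omega.
    \end{align*}

    Finally, $\extDomain$ is open, bounded, and connected, and it contains $\overline\Omega$.
    Its closure is covered by the balls $\Ball{a_{i}}{3r/2}$.
    By~\eqref{math:charts}, a point $x$ of such a ball belongs to $\extDomain$ if and only if $x_{n} < \sup_{|e|<\delta} ( \gamma_{i}(x'-e') + e_{n} )$.
    This supremum is a Lipschitz function of $x'$, so $\extDomain$ is a Lipschitz domain.
\end{proof}

\subsection{The averaged homotopy}

We fix $V$, $\rho$, and $\extDomain$ as in the lemma, and a function $\vartheta \in C^{\infty}_{c}(\Ball{0}{\rho})$ with integral $1$.
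For a smooth $k$-form $w$ on $\bbR^{n}$, define
\begin{align}
    \Pot^{k} w(x)
    &:=
    - \int_{\bbR^{n}} \vartheta(y) \int_{0}^{1} ( \Id + t DV(x) )^{\ast} \big( (V(x)+y) \contract w( \Phi_{t,y}(x) ) \big) \,\dif t \,\dif y,
    \label{math:potential}
    \\
    \Reg^{k} w(x)
    &:=
    \int_{\bbR^{n}} \vartheta(y) \, ( \Id + DV(x) )^{\ast} w( \Phi_{1,y}(x) ) \,\dif y.
    \label{math:mollifier}
\end{align}
We apply~\eqref{math:cartan} to $\Phi_{t,y}$ and integrate against $\vartheta(y)$.
Since $\Phi_{0,y}$ is the identity, this gives
\begin{align}\label{math:homotopy}
    w = \dif^{k-1} \Pot^{k} w + \Pot^{k+1} \dif^{k} w + \Reg^{k} w.
\end{align}

\begin{theorem}\label{theorem:homotopy}
    On Schwartz forms,~\eqref{math:potential} defines an operator that extends continuously to
    \begin{align*}
        \Pot^{k} : \calS'(\bbR^{n},\Alt{k}) \to \calS'(\bbR^{n},\Alt{k-1}).
    \end{align*}
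    The extension has the following properties, where $w \in \calS'(\bbR^{n},\Alt{k})$.
    \begin{enumerate}
        \item[(i)] It is bounded from $X^{s-1}(\bbR^{n},\Alt{k})$ to $X^{s}(\bbR^{n},\Alt{k-1})$ for every scale $X$ and every $s \in \bbR$.
        \item[(ii)] Let $G = \Omega$ or $G = \extDomain$. If $w$ vanishes on $G$, then $\Pot^{k} w$ vanishes on $G$.
        \item[(iii)] If $w$ vanishes on $\Omega$, then $w = \dif^{k-1} \Pot^{k} w + \Pot^{k+1} \dif^{k} w$ on $\extDomain$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Let $w$ be a Schwartz form.
    The substitution $z = V(x) + y$ gives
    \begin{align*}
        \Pot^{k} w(x) = \int_{0}^{1} \int_{\bbR^{n}} m(t,x,z) \, w(x+tz) \,\dif z \,\dif t,
        \qquad
        m(t,x,z)\,\omega := - \vartheta( z - V(x) ) \, ( \Id + t DV(x) )^{\ast} ( z \contract \omega ).
    \end{align*}
    The matrix-valued function $m$ and all its derivatives are bounded on $[0,1] \times \bbR^{n} \times \bbR^{n}$, and $m$ vanishes for $|z| > \rho + \sup|V|$.
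    Fourier inversion for $w(x+tz)$ shows that $\Pot^{k} = a(x,D)$, where
    \begin{align*}
        a(x,\xi) := \int_{0}^{1} b(t,x,t\xi) \,\dif t,
        \qquad
        b(t,x,\eta) := \int_{\bbR^{n}} e^{2\pi i z\cdot\eta} \, m(t,x,z) \,\dif z.
    \end{align*}
    By integration by parts in $z$, each derivative $\partial_{x}^{\alpha}\partial_{\eta}^{\beta} b$ decays faster than any power of $|\eta|$, uniformly in $t$ and $x$.
    Consequently,
    \begin{align*}
        | \partial_{x}^{\alpha} \partial_{\xi}^{\beta} a(x,\xi) |
        \leq
        C_{\alpha,\beta} \int_{0}^{1} \frac{ t^{|\beta|} }{ (1+t|\xi|)^{|\beta|+2} } \,\dif t
        =
        \frac{C_{\alpha,\beta}}{|\beta|+1} \, (1+|\xi|)^{-1-|\beta|}.
    \end{align*}
    Thus $a \in S^{-1}_{1,0}$, and Theorem~\ref{theorem:pseudodifferential} yields the extension to $\calS'$ and property~(i).

    Now let $w \in \calS'(\bbR^{n},\Alt{k})$ vanish on $G$.
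    Mollification and truncation give smooth compactly supported forms $w_{j}$ that converge to $w$ in $\calS'$ and that vanish on any given compact subset of $G$ once $j$ is large.
    If $K \subseteq G$ is compact, then by~\eqref{math:inclusions} the points $\Phi_{t,y}(x)$ with $x \in K$, $0 \leq t \leq 1$, and $|y| \leq \rho$ form a compact subset of $G$.
    Hence $\Pot^{k} w_{j} = 0$ on $K$ for large $j$.
    Pairing with test forms supported in $K$ and passing to the limit proves~(ii).

    Similarly, let $G = \Omega$ and let $K \subseteq \extDomain$ be compact.
    By~\eqref{math:inclusions}, the points $\Phi_{1,y}(x)$ with $x \in K$ and $|y| \leq \rho$ form a compact subset of $\Omega$.
    Hence $\Reg^{k} w_{j} = 0$ on $K$ for large $j$, and~\eqref{math:homotopy} reads $w_{j} = \dif^{k-1} \Pot^{k} w_{j} + \Pot^{k+1} \dif^{k} w_{j}$ on $K$.
    Passing to the limit in the same way proves~(iii).
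\end{proof}

\section{Universal extension of differential forms}\label{section:extension}

\subsection{The commuting extension}

We define linear maps on $\calS'(\Omega,\Alt{k})$ by
\begin{align}\label{math:extension}
    \Com^{k} := \dif^{k} \Ext^{k} - \Ext^{k+1} \dif^{k},
    \qquad
    \Aglob^{k} := \Ext^{k} - \Pot^{k+1} \Com^{k},
    \qquad
    \Acom^{k} u := ( \Aglob^{k} u )|_{\extDomain}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
    The claims about $\extDomain$ are part of Lemma~\ref{lemma:deformation}.
    Let $u \in \calS'(\Omega,\Alt{k})$ and write $w := \Com^{k} u$.
    On $\Omega$, we have $w = \dif^{k} u - \dif^{k} u = 0$.
    By Theorem~\ref{theorem:homotopy}(ii), $\Pot^{k+1} w$ vanishes on $\Omega$ as well, and so $( \Acom^{k} u )|_{\Omega} = u$.

    Next, $\dif^{k+1}\dif^{k} = 0$ implies $\Com^{k+1} \dif^{k} u = \dif^{k+1} \Ext^{k+1} \dif^{k} u = - \dif^{k+1} w$.
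    Therefore
    \begin{align}\label{math:commutator}
        \dif^{k} \Aglob^{k} u - \Aglob^{k+1} \dif^{k} u
        =
        w - \dif^{k} \Pot^{k+1} w - \Pot^{k+2} \dif^{k+1} w.
    \end{align}
    The right-hand side vanishes on $\extDomain$ by Theorem~\ref{theorem:homotopy}(iii).
    This is the commuting property.

    By Theorems~\ref{theorem:rychkov} and~\ref{theorem:homotopy}(i), both arrows in
    \begin{align*}
        \begin{CD}
            X^{s}(\Omega,\Alt{k}) @>{\Com^{k}}>> X^{s-1}(\bbR^{n},\Alt{k+1}) @>{\Pot^{k+1}}>> X^{s}(\bbR^{n},\Alt{k})
        \end{CD}
    \end{align*}
    are bounded.
    Hence $\Aglob^{k} : X^{s}(\Omega,\Alt{k}) \to X^{s}(\bbR^{n},\Alt{k})$ is bounded for every scale $X$ and every $s \in \bbR$.
    By Lemma~\ref{lemma:soft}, applied coefficientwise, $\Aglob^{k}$ is also continuous on $\calS'(\Omega,\Alt{k})$ and from $C^{\infty}(\overline\Omega,\Alt{k})$ to $C^{\infty}(\bbR^{n},\Alt{k})$.
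    Restriction to $\extDomain$ gives the corresponding statements for $\Acom^{k}$, and~\eqref{math:sobolev} covers the Sobolev--Slobodeckij spaces.
\end{proof}

\subsection{Consequences}

Theorem~\ref{theorem:main} shows in particular that a closed form $u \in C^{\infty}(\overline\Omega,\Alt{k})$ has the closed extension $\Acom^{k} u \in C^{\infty}(\overline{\extDomain},\Alt{k})$.
This is~\cite[Lemma~1.2]{licht2026}, which is an ingredient of the proof given there.
We record two further consequences of the construction.
The first concerns the cohomology spaces
\begin{align*}
    \mathcal{H}^{k}_{X^{s}}(G) := \{ v \in X^{s}(G,\Alt{k}) \mid \dif^{k} v = 0 \} \,/\, \dif^{k-1} X^{s+1}(G,\Alt{k-1}).
\end{align*}

\begin{corollary}
    The operator $\Acom^{k}$ induces a bijection from $\mathcal{H}^{k}_{X^{s}}(\Omega)$ onto $\mathcal{H}^{k}_{X^{s}}(\extDomain)$.
\end{corollary}
\begin{proof}
    The induced map is well-defined by Theorem~\ref{theorem:main}, and restriction to $\Omega$ is a left inverse.
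    To prove surjectivity, let $v \in X^{s}(\bbR^{n},\Alt{k})$ be closed on $\extDomain$.
    The form $w := v - \Aglob^{k}( v|_{\Omega} )$ vanishes on $\Omega$ and is closed on $\extDomain$.
    By Theorem~\ref{theorem:homotopy}, we have $w = \dif^{k-1} \Pot^{k} w$ on $\extDomain$ with $\Pot^{k} w \in X^{s+1}(\bbR^{n},\Alt{k-1})$.
    Thus $v|_{\extDomain}$ and $\Acom^{k}( v|_{\Omega} )$ represent the same class.
\end{proof}

The second consequence is that the global extension $\Aglob^{k}$ preserves any additional smoothness of the exterior derivative; compare~\cite[Theorem~6.1]{licht2026}.

\begin{corollary}
    Let $s, \tau \in \bbR$.
    If $u \in X^{s}(\Omega,\Alt{k})$ and $\dif^{k} u \in X^{\tau}(\Omega,\Alt{k+1})$, then
    \begin{align*}
        \| \dif^{k} \Aglob^{k} u \|_{X^{\tau}(\bbR^{n},\Alt{k+1})}
        \leq
        C \left( \| \dif^{k} u \|_{X^{\tau}(\Omega,\Alt{k+1})} + \| u \|_{X^{s}(\Omega,\Alt{k})} \right),
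    \end{align*}
    where $C$ does not depend on $u$.
\end{corollary}
\begin{proof}
    The operator~\eqref{math:mollifier} has the symbol $\widehat{\vartheta}(-\xi) \, e^{2\pi i V(x)\cdot\xi} \, (\Id + DV(x))^{\ast}$, which lies in $S^{\mu}_{1,0}$ for every $\mu$.
    By Theorem~\ref{theorem:pseudodifferential}, it is bounded from $X^{s-1}$ to $X^{\tau}$, and~\eqref{math:homotopy} extends to $\calS'$ by density.
    Now~\eqref{math:commutator} becomes $\dif^{k} \Aglob^{k} u = \Aglob^{k+1} \dif^{k} u + \Reg^{k+1} \Com^{k} u$, and the estimate follows.
\end{proof}

\section{Examples in vector calculus}\label{section:vector-calculus}

Let $n = 3$, and identify differential forms with scalar and vector fields in the usual way.
Abbreviate $z := V(x) + y$ and $J := \Id + t DV(x)$, and let $\operatorname{adj} J$ be the adjugate matrix.
For a smooth vector field $\mathbf{w}$ and a smooth scalar field $f$, the operators~\eqref{math:potential} are
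\begin{align*}
    \Pot^{1} \mathbf{w}(x) &= - \int_{\bbR^{3}} \vartheta(y) \int_{0}^{1} z \cdot \mathbf{w}(x+tz) \,\dif t \,\dif y,
    \\
    \Pot^{2} \mathbf{w}(x) &= - \int_{\bbR^{3}} \vartheta(y) \int_{0}^{1} J^{T} \big( \mathbf{w}(x+tz) \times z \big) \,\dif t \,\dif y,
    \\
    \Pot^{3} f(x) &= - \int_{\bbR^{3}} \vartheta(y) \int_{0}^{1} f(x+tz) \, (\operatorname{adj} J) z \,\dif t \,\dif y.
\end{align*}
The commuting extensions are the restrictions to $\extDomain$ of
\begin{align*}
    \Aglob^{0} u &= \Ext u - \Pot^{1} ( \grad \Ext u - \Ext \grad u ),
    &
    \Aglob^{1} \mathbf{u} &= \Ext \mathbf{u} - \Pot^{2} ( \curl \Ext \mathbf{u} - \Ext \curl \mathbf{u} ),
    \\
    \Aglob^{2} \mathbf{u} &= \Ext \mathbf{u} - \Pot^{3} ( \divergence \Ext \mathbf{u} - \Ext \divergence \mathbf{u} ),
    &
    \Aglob^{3} u &= \Ext u.
\end{align*}
Let $\mathbf{W}^{s,p}(\curl,G)$ and $\mathbf{W}^{s,p}(\divergence,G)$ denote the spaces of vector fields of class $W^{s,p}$ on $G$ whose curl or divergence, respectively, is also of class $W^{s,p}$.
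For $s \in \bbR$ and $1 < p < \infty$, Theorem~\ref{theorem:main} gives the commuting diagram of bounded operators
\begin{align*}
    \begin{CD}
        W^{s+1,p}(\Omega) @>\grad>> \mathbf{W}^{s,p}(\curl,\Omega) @>\curl>> \mathbf{W}^{s,p}(\divergence,\Omega) @>\divergence>> W^{s,p}(\Omega)
        \\
        @V{\Acom^{0}}VV @V{\Acom^{1}}VV @V{\Acom^{2}}VV @V{\Acom^{3}}VV
        \\
        W^{s+1,p}(\extDomain) @>\grad>> \mathbf{W}^{s,p}(\curl,\extDomain) @>\curl>> \mathbf{W}^{s,p}(\divergence,\extDomain) @>\divergence>> W^{s,p}(\extDomain).
    \end{CD}
\end{align*}

\end{document}
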